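\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\LIP}{LIP}
\DeclareMathOperator{\spt}{spt}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}
\title[Pushforward by Lipschitz truncation]{The Sobolev pushforward of currents\\ by Lipschitz truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integral current, Lipschitz truncation, pushforward, Sobolev map}
\subjclass[2020]{Primary: 46E36. Secondary: 49Q15}

\begin{abstract}
We give a short proof of Ikonen's theorem that a Sobolev map from a Riemannian manifold to a complete metric space induces a chain morphism on compactly supported integral currents, outside an exceptional collection.

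We build the Lipschitz constants of the truncations of the map into the function that defines the exceptional collection. The pushforwards under the truncations then converge in mass, so no compactness or closure theorem for currents is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The pushforward theorem}
Lipschitz maps carry integral currents to integral currents and commute with the boundary. Ikonen \cite{Iko} showed that Sobolev maps do the same, once a collection of currents that is exceptional in the manner of Fuglede \cite{Fug} is discarded. The purpose of this note is to give an elementary proof of his result.

Let $M$ be a Riemannian manifold and $1\le p<\infty$, and let $\mathcal L^p_+(M)$ denote the $p$-integrable Borel functions $M\to[0,\infty]$. For $\rho_0\in\mathcal L^p_+(M)$ and an integer $0\le k\le p$, let $\mathbf I_{k,c}(\rho_0)$ be the group of compactly supported integral $k$-currents $T$ in $M$ with
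\begin{equation}\label{eq:nonexceptional}
 \int_M\rho_0^k\,d\|T\|+\int_M\rho_0^{k-1}\,d\|\partial T\|<\infty .
\end{equation}
The second term is omitted when $k=0$. We set $\infty^0=\infty$ and $t^0=1$ for $0\le t<\infty$; see Remark~\ref{rem:zero}. These groups form a chain complex $(\mathbf I_{\star,c}(\rho_0),\partial)$. Currents are those of Ambrosio and Kirchheim \cite{AK}, and $|df|$ is the minimal $p$-weak upper gradient of $f$.

\begin{theorem}[{Ikonen \cite[Theorem 1.1]{Iko}}]\label{thm:main}
Let $M$ be a Riemannian manifold, possibly with boundary, let $N$ be a complete metric space, and let $f\in W^{1,p}_{loc}(M,N)$, where $1\le p<\infty$. There are Borel representatives $\widehat f$ of $f$ and $\widehat\rho$ of $|df|$, a function $\rho_0\in\mathcal L^p_+(M)$, and a chain morphism
\[
 \widehat f_\star\colon(\mathbf I_{\star,c}(\rho_0),\partial)\to(\mathbf I_\star(N),\partial)
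\]
such that, for $0\le k\le p$, $T\in\mathbf I_{k,c}(\rho_0)$ and Borel $E\subset N$,
\begin{equation}\label{eq:mass}
 \|\widehat f_\star T\|(E)\le\int_{\widehat f^{-1}(E)}\widehat\rho^{\,k}\,d\|T\|<\infty .
\end{equation}
Moreover, let $\iota$ embed $N$ isometrically in an injective Banach space $\mathbb V$. Then $M$ has a Borel partition $(E_i)_{i=0}^\infty$, with $E_0\supset\{\rho_0=\infty\}$ negligible, and there are Lipschitz maps $f_i\colon M\to\mathbb V$, $i\ge1$, with $f_i=\iota\circ\widehat f$ on $E_i$ and
\begin{equation}\label{eq:series}
 \iota_\sharp(\widehat f_\star T)=\sum_{i=1}^\infty(f_i)_\sharp(T\res E_i)
 \qquad\text{for all }T\in\mathbf I_{\star,c}(\rho_0).
\end{equation}
\end{theorem}

We prove slightly more in Theorem~\ref{thm:strong}: any Borel representatives will do, and $\iota_\sharp(\widehat f_\star T)$ is the limit \emph{in mass} of the currents $(f_j)_\sharp T$.

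\subsection{Lipschitz truncation}
To explain the idea, suppose that $M$ is compact. The maximal function provides sets $A_j$ on which $f$ is $L_j$-Lipschitz, with $L_j^p\operatorname{vol}(M\setminus A_j)<2^{-jp}$. We can therefore choose $\rho_0\in\mathcal L^p_+(M)$ with
\[
 \rho_0\ge\sum_j L_j\chi_{M\setminus A_j}.
\]
An arbitrary $L_j$-Lipschitz extension $f_j$ of $\iota\circ f|_{A_j}$ agrees with $\iota\circ f$ on $A_j$, and elsewhere its Lipschitz constant is dominated by $\rho_0$. Dominated convergence then shows that $(f_j)_\sharp T$ and $(f_j)_\sharp\partial T$ converge in mass whenever \eqref{eq:nonexceptional} holds. Integer rectifiability and the boundary identity pass to such limits at once.

\subsection{Earlier work}
The only previous proof of Theorem~\ref{thm:main} known to us is the one in \cite{Iko}. It begins with the density in energy of Banach-valued Lipschitz maps, which rests on the metric approximation property and on \cite{GIZ,EBS}. The whole approximating sequence is then treated as one Sobolev map into an auxiliary Banach space. The limit current is handled by Prokhorov's theorem and the compactness and closure theorems of \cite{AK}, and a gluing argument covers noncompact $M$.

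None of these steps occurs below. Besides basic measure theory, we use the weak $(1,1)$ maximal inequality and the Lebesgue differentiation theorem in $\mathbb R^n$, McShane's extension, and the elementary properties of currents listed in Section~\ref{sec:currents}. One argument covers all $p\ge1$ and all $M$.

The formula \eqref{eq:series}, by which we define the pushforward, comes from \cite{Iko}. There, too, the partition is obtained from Haj\l asz's pointwise inequality \cite{Haj}, but the size of the Lipschitz constants is not used. Quantitative Lipschitz truncation is classical; see \cite{Liu,AF}, \cite[Section 6.6.3]{EG} and, for Banach targets, \cite[Theorem 8.2.1]{HKST}. Approximation of Lusin type is also a standard tool for the graph currents of Euclidean Sobolev maps \cite{GMS}. For metric targets, Lytchak, Wenger and Young \cite[Section 3]{LWY} replace Sobolev discs by Lipschitz discs of nearly the same area, and Marti \cite{Mar} uses a similar approximation to obtain fillings by integral currents. Summing rapidly decaying errors into one $p$-integrable function is Fuglede's device \cite{Fug}. Our contribution is to apply it to the functions $L_j\chi_{M\setminus A_j}$, which deals with all nonexceptional currents simultaneously.

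For applications of Theorem~\ref{thm:main} to cochains and quasiregular curves, see \cite{Iko,IP}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:lemmas} proves three lemmas, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
The $n$-manifold $M$ carries its length distance $d$ and its volume measure $\mathcal H^n$. It need not be compact or complete. If it is disconnected, we replace $d$ by $\min\{d,1\}$.

\subsection{Lipschitz mappings and injective Banach spaces}\label{sec:extension}
For a map $\varphi\colon A\to Y$ between metric spaces, $\LIP(\varphi)$ is its Lipschitz constant and
\[
 \lip(\varphi)(x)=\limsup_{A\setminus\{x\}\ni y\to x}\frac{d(\varphi(x),\varphi(y))}{d(x,y)},
\]
with value $0$ at isolated points.

A Banach space $\mathbb V$ is \emph{injective} if bounded linear maps into $\mathbb V$ extend from closed subspaces of Banach spaces without increase of norm. The spaces $\ell^\infty(I)$ are injective by the Hahn--Banach theorem, and the Kuratowski map embeds any metric space $N$ isometrically in $\ell^\infty(N)$.

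An $L$-Lipschitz map from a subset of $M$ to an injective $\mathbb V$ has an $L$-Lipschitz extension to $M$. Indeed, regard $\mathbb V$ as a subspace of some $\ell^\infty(I)$, extend each coordinate by McShane's formula, and compose with a linear extension $\ell^\infty(I)\to\mathbb V$ of $\mathrm{id}_{\mathbb V}$ of norm at most one.

\subsection{Sobolev spaces}\label{sec:sobolev}
We use the upper gradient definition, as in \cite{HKST,Iko}, and view $N$ as a subset of a Banach space. Thus $f\in W^{1,p}_{loc}(M,N)$ has a measurable representative $u$, with values in that space and $|u|\in L^p_{loc}(M)$, for which
\begin{equation}\label{eq:ug}
 |u(\gamma(1))-u(\gamma(0))|\le\int_\gamma g\,ds
\end{equation}
holds with $g=|df|\in L^p_{loc}(M)$ on $p$-almost every rectifiable curve $\gamma\colon[0,1]\to M$. This means that it holds whenever $\int_\gamma\sigma\,ds<\infty$, where $\sigma\ge0$ is a fixed Borel function in $L^p_{loc}(M)$. Consequently, each of the functions
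\begin{equation}\label{eq:genuine}
 g=|df|+\sigma/m,\qquad m=1,2,\dots,
\end{equation}
belongs to $L^p_{loc}(M)$ and satisfies \eqref{eq:ug} on \emph{every} rectifiable curve. We need no further Sobolev theory.

\subsection{Ambrosio--Kirchheim currents}\label{sec:currents}
Let $X$ be a complete metric space. A current $T\in\mass_k(X)$ acts on pairs $(g,h)$ of Lipschitz maps $g\colon X\to\mathbb R$ and $h\colon X\to\mathbb R^k$, with $g$ bounded. It has a finite mass measure $\|T\|$, and $\mass(T)=\|T\|(X)$. The boundary is given by $\partial T(g,h)=T(1,(g,h))$, and is zero if $k=0$. The current $T$ is \emph{normal}, written $T\in\mathbf N_k(X)$, if $\partial T$ is a current. It is \emph{integral}, written $T\in\mathbf I_k(X)$, if $T$ and $\partial T$ are integer-rectifiable currents. A compactly supported current in $M$ is regarded as a current in the completion of $M$ that is concentrated on a compact subset of $M$. All mass measures below are concentrated on $\sigma$-compact sets.

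We use the following basic facts from \cite[Sections 2--4]{AK}.
\begin{enumerate}
\item[(C1)] The space $\mass_k(X)$ is complete in the mass norm, and $\|\sum_iT_i\|\le\sum_i\|T_i\|$ if $\sum_i\mass(T_i)<\infty$. Restriction to a Borel set satisfies $\|T\res E\|=\chi_E\|T\|$. In particular, $T=\sum_iT\res P_i$ in mass if the disjoint Borel sets $P_i$ cover $\|T\|$-almost all of $X$.
\item[(C2)] Let $T$ be concentrated on a closed set $A$, and let $\varphi\colon A\to Y$ be Lipschitz, with $Y$ complete. Then $\varphi_\sharp T(g,h)=T(g\circ\varphi,h\circ\varphi)$ defines a current in $Y$. Here the compositions are extended to Lipschitz maps on $X$, and by locality the result depends only on their values on $\spt T$. The pushforward is linear, respects compositions, commutes with $\partial$, and satisfies
\[
 \|\varphi_\sharp T\|\le\LIP(\varphi)^k\,\varphi_\sharp\|T\|.
\]
\item[(C3)] Integer rectifiability is preserved by sums, restrictions to Borel sets, Lipschitz pushforwards and limits in mass.
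\end{enumerate}

\section{Lipschitz pieces of Sobolev maps}\label{sec:lemmas}
The lemmas of this section are known in substance, and we include their proofs in full. Throughout, $u$ is the representative of $f$ from Section~\ref{sec:sobolev}.

\subsection{Truncation}

\begin{lemma}\label{lem:truncation}
For every compact $K\subset M$ and $\varepsilon>0$ there are $L\ge1$ and a measurable set $A\subset K$ such that $u|_A$ is $L$-Lipschitz and $L^p\,\mathcal H^n(K\setminus A)<\varepsilon$.
\end{lemma}

\begin{proof}
Fix $g$ as in \eqref{eq:genuine}. Cover $K$ by finitely many relatively compact open sets, each bi-Lipschitz to a Euclidean ball or half-ball. Constants $C$ may depend on $p$, $K$ and this cover.

Identify one of these sets with the corresponding convex set $Q\subset\mathbb R^n$, and let $g^*$ be the Hardy--Littlewood maximal function of $\chi_Qg$. Applying \eqref{eq:ug} to segments gives, for $x\in Q$ and $r>0$,
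\begin{align*}
 \int_{Q\cap B(x,r)}|u(x)-u(z)|\,dz
 &\le Cr\int_0^1\!\int_{Q\cap B(x,r)}g(x+t(z-x))\,dz\,dt\\
 &\le Cr^{n+1}g^*(x).
\end{align*}
Let $x,y\in Q$ and $r=|x-y|>0$. The set $Q\cap B(x,r)$ lies in $B(y,2r)$ and, by convexity, has measure at least $r^n/C$. Averaging $|u(x)-u(y)|\le|u(x)-u(z)|+|u(y)-u(z)|$ over $z$ in this set yields
\[
 |u(x)-u(y)|\le C|x-y|\,(g^*(x)+g^*(y)).
\]
The weak $(1,1)$ inequality, applied to $\chi_{Q\cap\{g>\lambda/2\}}\,g$, gives
\[
 \lambda^p\,|\{g^*>\lambda\}|\le C\lambda^{p-1}\int_{Q\cap\{g>\lambda/2\}}g\,dz
 \le C\int_{Q\cap\{g>\lambda/2\}}g^p\,dz\xrightarrow[\lambda\to\infty]{}0 .
\]

For $x\in K$, let $w(x)$ be the maximum of $|u(x)|$ and of the values $g^*(x)$ in the charts containing $x$. Since also $|u|\in L^p(K)$, we have $\lambda^p\,\mathcal H^n(\{w>\lambda\})\to0$. Moreover,
\[
 |u(x)-u(y)|\le C\,d(x,y)\,(w(x)+w(y))\qquad\text{for all }x,y\in K.
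\]
We have proved this for points in a common chart. For all other pairs, $d(x,y)$ is at least a Lebesgue number of the cover, and we use $|u|\le w$. Now take $A=\{w\le\lambda\}$ and $L=2C\lambda$ with $\lambda$ large.
\end{proof}

\subsection{Pointwise Lipschitz constants and mass}
The next two lemmas are responsible for the constant $1$ in \eqref{eq:mass}. The first is a weak form of approximate metric differentiability; compare \cite{Kir} and \cite[Proposition 4.3]{LW}. The second is a variant of \cite[Lemma 3.10]{RW}.

\begin{lemma}\label{lem:lip}
If $A\subset M$ is measurable and $u|_A$ is Lipschitz, then $\lip(u|_A)\le|df|$ almost everywhere in $A$.
\end{lemma}

\begin{proof}
Fix $g$ as in \eqref{eq:genuine}. Almost every $x\in A$ lies outside $\partial M$ and is both a density point of $A$ and a Lebesgue point of $g$. It suffices to show that $\lip(u|_A)(x)\le g(x)$ at such points and then let $m\to\infty$.

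Use normal coordinates centred at $x=0$. On radial geodesics, \eqref{eq:ug} gives
\[
 |u(z)-u(0)|\le(g(0)+e(z))\,|z|,\qquad e(z)\coloneqq\int_0^1|g(tz)-g(0)|\,dt .
\]
By Fubini's theorem and the Lebesgue point property, the mean of $e$ over $B(0,r)$ tends to zero with $r$. So, for $\eta>0$, the set $D=A\cap\{e\le\eta\}$ has density one at $0$. Hence, as $y\to0$ in $A$, there are points $z\in D$ with $|y-z|=o(|y|)$, and
\[
 |u(y)-u(0)|\le\LIP(u|_A)\,d(y,z)+(g(0)+\eta)|z|=(g(0)+\eta+o(1))\,|y|.
\]
Since $|y|=d(x,y)$ and $\eta$ is arbitrary, we are done.
\end{proof}

\begin{lemma}\label{lem:mass}
Let $S$ be a $k$-current concentrated on a compact set $A\subset M$, and let $\varphi\colon A\to N$ be Lipschitz. If $\rho\colon A\to[0,\infty)$ is Borel, $\lip(\varphi)\le\rho$ everywhere in $A$, and $\int_A\rho^k\,d\|S\|<\infty$, then $\|\varphi_\sharp S\|\le\varphi_\sharp(\rho^k\|S\|)$.
\end{lemma}

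\begin{proof}
Fix $\varepsilon>0$. For integers $l,m\ge1$, consider the points $x\in A$ such that $(l-1)\varepsilon\le\rho(x)<l\varepsilon$ and
\[
 d(\varphi(x),\varphi(y))\le l\varepsilon\,d(x,y)\qquad\text{for all $y\in A$ with $d(x,y)<1/m$.}
\]
The displayed condition is closed in $x$, so these sets are Borel. They cover $A$ because $\lip(\varphi)\le\rho$. Cut each of them into pieces of diameter less than $1/m$, and make the pieces disjoint. We obtain a countable Borel partition $(P_i)$ of $A$ with $\LIP(\varphi|_{\overline{P_i}})\le\rho(x)+\varepsilon$ for all $x\in P_i$. By (C1) and (C2),
\[
 \|\varphi_\sharp S\|\le\sum_i\|\varphi_\sharp(S\res P_i)\|\le\varphi_\sharp\bigl((\rho+\varepsilon)^k\|S\|\bigr).
\]
Let $\varepsilon\to0$ and use dominated convergence.
\end{proof}

\section{The pushforward}\label{sec:proof}
Let $\mathbf N_{k,c}(\rho_0)$, $0\le k\le p$, be the space of compactly supported normal $k$-currents in $M$ that satisfy \eqref{eq:nonexceptional}. The following statement contains Theorem~\ref{thm:main}. Like \cite[Theorem 4.1]{Iko}, it also covers normal currents.

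\begin{theorem}\label{thm:strong}
Under the assumptions of Theorem~\ref{thm:main}, let $\widehat f\colon M\to N$ and $\widehat\rho\colon M\to[0,\infty]$ be any Borel representatives of $f$ and $|df|$. There are $\rho_0\in\mathcal L^p_+(M)$, a Borel partition $(E_i)_{i=0}^\infty$ of $M$ with $E_0=\{\rho_0=\infty\}$, and a linear chain morphism
\[
 \widehat f_\star\colon(\mathbf N_{\star,c}(\rho_0),\partial)\to(\mathbf N_\star(N),\partial)
\]
that satisfies \eqref{eq:mass} and maps integral currents to integral currents.

For every isometric embedding $\iota$ of $N$ in an injective Banach space $\mathbb V$, there are Lipschitz maps $f_i\colon M\to\mathbb V$, $i\ge1$, with $f_i=\iota\circ\widehat f$ on $E_i$ and
\begin{equation}\label{eq:strong}
 \iota_\sharp(\widehat f_\star T)=\sum_{i=1}^\infty(f_i)_\sharp(T\res E_i)=\lim_{j\to\infty}(f_j)_\sharp T
\end{equation}
for all $T\in\mathbf N_{\star,c}(\rho_0)$. The series and the sequence both converge in mass.
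\end{theorem}

\begin{proof}
\textbf{Step (1):} The function $\rho_0$.

Choose compact sets $K_1\subset K_2\subset\cdots$ such that every compact subset of $M$ lies in one of them. Lemma~\ref{lem:truncation} gives $L_j\ge1$ and $A_j\subset K_j$ such that $u|_{A_j}$ is $L_j$-Lipschitz and
\begin{equation}\label{eq:rate}
 L_j^p\,\mathcal H^n(K_j\setminus A_j)<2^{-jp}.
\end{equation}
By Lemma~\ref{lem:lip}, we have $\widehat f=u$ and $\lip(u|_{A_j})\le\widehat\rho<\infty$ at almost every point of $A_j$. By inner regularity, we may replace $A_j$ by a compact set of such points while keeping \eqref{eq:rate}. Then $\varphi_j\coloneqq\widehat f|_{A_j}$ is $L_j$-Lipschitz, and $\lip(\varphi_j)\le\widehat\rho<\infty$ everywhere in $A_j$.

Choose $c_j>0$ with $c_j\|\widehat\rho\|_{L^p(K_j)}\le2^{-j}$, and put
\[
 \rho_0\coloneqq\sum_{j=1}^\infty\bigl(c_j\,\widehat\rho\,\chi_{K_j}+L_j\,\chi_{K_j\setminus A_j}\bigr).
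\]
By \eqref{eq:rate}, $\|\rho_0\|_{L^p(M)}\le2$. In particular, $E_0\coloneqq\{\rho_0=\infty\}$ is negligible. Since $L_j\ge1$, a point outside $E_0$ lies in only finitely many of the sets $K_j\setminus A_j$. Therefore
\begin{equation}\label{eq:eventually}
 \text{every $x\in M\setminus E_0$ belongs to $A_j$ for all large $j$.}
\end{equation}
Thus $E_0$ and the sets $E_i\coloneqq A_i\setminus(E_0\cup\dots\cup E_{i-1})$, $i\ge1$, partition $M$.

\smallskip
\textbf{Step (2):} Definition and mass bound.

Call a compactly supported $k$-current $T$ in $M$ \emph{admissible} if $\int\rho_0^k\,d\|T\|<\infty$. Restrictions of admissible currents are admissible, and \eqref{eq:nonexceptional} says that $T$ and $\partial T$ are admissible. An admissible $T$ satisfies $\|T\|(E_0)=0$. It also satisfies $\int\widehat\rho^{\,k}\,d\|T\|<\infty$, because $\spt T$ lies in some $K_j$, where $\widehat\rho\le\rho_0/c_j$. For such $T$, define
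\begin{equation}\label{eq:def}
 \widehat f_\star T\coloneqq\sum_{i=1}^\infty(\varphi_i)_\sharp(T\res E_i).
\end{equation}
By Lemma~\ref{lem:mass}, the mass measure of the $i$th term is at most $\widehat f_\sharp(\chi_{E_i}\widehat\rho^{\,k}\|T\|)$. By (C1), the series converges in mass to a current in $N$ that satisfies \eqref{eq:mass}. This current depends linearly on $T$, and by (C3) it is integer rectifiable if $T$ is.

\smallskip
\textbf{Step (3):} Every admissible $T$ satisfies \eqref{eq:strong}.

Given $\iota\colon N\to\mathbb V$, let $f_j\colon M\to\mathbb V$ be an $L_j$-Lipschitz extension of $\iota\circ\varphi_j$; see Section~\ref{sec:extension}. Applying $\iota_\sharp$ to \eqref{eq:def} gives the first equality in \eqref{eq:strong}. We use that equality for $T\res A_j$. As $f_i=f_j$ on the compact set $A_i\cap A_j$, we get
\begin{align*}
 \iota_\sharp\widehat f_\star(T\res A_j)
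 &=\sum_{i=1}^\infty(f_i)_\sharp\bigl(T\res(A_j\cap E_i)\bigr)\\
 &=\sum_{i=1}^\infty(f_j)_\sharp\bigl(T\res(A_j\cap E_i)\bigr)
 =(f_j)_\sharp(T\res A_j).
\end{align*}
It remains to estimate the contribution of $R_j\coloneqq T\res(M\setminus A_j)$. Once $\spt T\subset K_j$, this current is concentrated on $K_j\setminus A_j$, where $L_j\le\rho_0$. Hence, by \eqref{eq:mass} and (C2),
\begin{align*}
 \mass\bigl(\iota_\sharp\widehat f_\star T-(f_j)_\sharp T\bigr)
 &\le\mass(\widehat f_\star R_j)+L_j^k\,\mass(R_j)\\
 &\le\int_{M\setminus A_j}\bigl(\widehat\rho^{\,k}+\rho_0^k\bigr)\,d\|T\|.
\end{align*}
The last integral tends to zero by \eqref{eq:eventually} and dominated convergence.

\smallskip
\textbf{Step (4):} The boundary.

Let $T\in\mathbf N_{k,c}(\rho_0)$ with $k\ge1$, and let $\iota\colon N\to\ell^\infty(N)$ be the Kuratowski embedding. Step (3) applies to both $T$ and $\partial T$. Thus, on every test pair $(g,h)$ in $\ell^\infty(N)$,
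\[
 \partial\,\iota_\sharp(\widehat f_\star T)=\lim_{j\to\infty}\partial\,(f_j)_\sharp T
 =\lim_{j\to\infty}(f_j)_\sharp\partial T=\iota_\sharp(\widehat f_\star\partial T).
\]
Every test pair on $N$ extends to one on $\ell^\infty(N)$, so $\partial\widehat f_\star T=\widehat f_\star\partial T$. In particular, $\widehat f_\star T$ is normal. If $T$ is integral, then $\widehat f_\star T$ and its boundary $\widehat f_\star\partial T$ are integer rectifiable by Step (2), so $\widehat f_\star T$ is integral. For $k=0$ all boundaries vanish, and these conclusions are contained in Step (2).
\end{proof}

\begin{remark}[Uniqueness]
Our pushforward agrees with that of \cite{Iko} outside an exceptional collection. Indeed, suppose that a second chain morphism satisfies \eqref{eq:series} with data $\widetilde f$, $\widetilde\rho_0$ and $(\widetilde E_l,\widetilde f_l)$. Let $Z$ be a negligible Borel set containing $\widetilde E_0\cup\{\widetilde f\ne\widehat f\}$, and let $T\in\mathbf I_{\star,c}(\rho_0+\widetilde\rho_0+\infty\cdot\chi_Z)$. Then $\|T\|(Z)=0$, and $f_i=\widetilde f_l$ on the closure of $(E_i\cap\widetilde E_l)\setminus Z$. By (C2), both series equal $\sum_{i,l\ge1}(f_i)_\sharp(T\res(E_i\cap\widetilde E_l))$, which converges absolutely in mass by Lemma~\ref{lem:mass}.
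\end{remark}

\begin{remark}[Degree zero]\label{rem:zero}
The convention in \cite{Iko} is $0^0=0$. Since currents have finite mass, this gives the same complex $\mathbf I_{\star,c}(\rho_0)$ as ours. In \eqref{eq:mass}, however, one has to read $0^0=1$. For constant $f$ we have $\widehat\rho=0$ almost everywhere, while \eqref{eq:series} forces $\widehat f_\star\delta_x$ to have mass one for almost every $x$. The convention plays no role in \eqref{eq:mass} when $k\ge1$.
\end{remark}

\end{document}
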